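\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cJ{\mathcal{J}}
\def\OO{\mathcal{O}}
\def\mm{\overline{\mathcal{M}}}
\def\rr{\overline{\mathcal{R}}}
\def\TT{\overline{\mathcal{T}}}
\def\TO{\widetilde{\mathcal{T}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf Divisors on the universal Jacobian and the Kodaira dimension of $\rr_{g,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

In this note we show that the moduli space $\cR_{g,2}$ of double covers of genus $g$ curves branched at two points is of general type for every $g\geq 12$. This determines its Kodaira dimension in the open cases $g=12,13,14,15$. The proof rests on a criterion that compares its canonical class with divisors coming from two other spaces: the universal Jacobian in genus $g$ and the moduli space of \'etale double covers in genus $g+1$.

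A point of $\cR_{g,2}$ is a triple $[C,x+y,\eta]$, where $x\neq y$ are points on a smooth complex curve of genus $g$ and $\eta^{\otimes 2}\cong\OO_C(-x-y)$. Like the \'etale double covers parametrized by $\cR_g$, these covers have principally polarized Prym varieties. Bud \cite{bud} proved that $\cR_{g,2}$ is irreducible, that it is uniruled for $3\leq g\leq 6$ and of general type for $g\geq 16$, and that $\cR_{13,2}$ has nonnegative Kodaira dimension. For unirationality in low genus, see \cite{lkv}.

All divisors will have rational coefficients. On the space $\rr_g$ of stable Prym curves, we write $\lambda$, $\delta_i$ and $\delta=\sum_{i\geq 0}\delta_i$ for the pull-backs of the usual classes on $\mm_g$. We write $\rho$ for the class of the ramification divisor $\Delta_0^{\rm ram}$ of $\rr_g\to\mm_g$. By \cite{farkas-ludwig},
$$K_{\rr_g}\equiv 13\lambda-2\delta+\rho-\delta_1 .$$

Let $\cJ_g$ be the smooth irreducible stack of pairs $(C,\xi)$ of the following kind. The curve $C$ is stable of genus $g$, with at most one node and no elliptic tail. The sheaf $\xi$ is torsion-free of rank one and degree $0$, and it is a line bundle of bidegree $(0,0)$ when $C$ is reducible. If $\pi$ is the universal curve, we set
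$$\vartheta:=\lambda-\tfrac12\bigl(c_1(R\pi_*\xi)+c_1(R\pi_*\xi^\vee)\bigr).$$
Where $\xi$ is locally free, this equals $-\frac12\pi_*(c_1(\xi)^2)$. For a rational number $a$, consider two conditions:

\smallskip
\noindent $J(g,a)$: The class $a\lambda-2\delta+4\vartheta$ is represented on $\cJ_g$ by an effective divisor whose support does not contain a general Prym curve $(C,\eta)$.

\smallskip
\noindent $R(g,a)$: The class $a\lambda-2\delta+\rho$ is effective on the open subset of $\rr_g$ consisting of curves without elliptic tails.

\begin{theorem}\label{criterion}
Let $g\geq 4$, and assume that $J(g,a)$ and $R(g+1,a')$ hold.
\newline\noindent
(a) If $a\leq 13$ and $a'\leq 13$, then $\cR_{g,2}$ is of general type.
\newline\noindent
(b) The same is true if $a'<13\leq a$, $a'+2a<39$ and $\mm_{g+1}$ is not of general type.
\end{theorem}

We pull the two divisors back by $[C,x,y,\eta]\mapsto (C,\eta(x))$ and by the map gluing $x$ to $y$. The first pull-back is not known to vanish where $x$ and $y$ collide, and the second has too large a coefficient of the cotangent classes. A suitable average has neither defect. The gluing map is already used in \cite{bud}; what we add is the map to the Jacobian and the averaging.

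\begin{proposition}\label{classes}
The conditions $J(12,13)$, $J(13,\frac{1868}{143})$, $J(14,\frac{90}{7})$ and $J(15,13)$ hold.
\end{proposition}

The main divisors involved here are those of Farkas and Ludwig \cite{farkas-ludwig}, which we extend from $\rr_g$ to $\cJ_g$. Combining the two statements with known results on $\rr_{13}$ and $\rr_{16}$, we obtain:

\begin{theorem}\label{main}
The moduli space $\cR_{g,2}$ is of general type for $g=12,13,14,15$, and hence for all $g\geq 12$.
\end{theorem}

Besides standard facts on $\mm_g$ and $\rr_g$, we use the following results.
\begin{enumerate}
\item[(A)] For $g\geq 4$, pluricanonical forms on the smooth locus of the compactification $\rr_{g,2}$ extend to any resolution \cite{bud}.
\item[(B)] For $g=12,14$, a general $[C,\eta]\in\cR_g$ satisfies $K_{\frac g2-3,2}(C,\omega_C\otimes\eta)=0$. These cases of the Prym--Green Conjecture were verified by computer in \cite{cefs}.
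\item[(C)] The space $\mm_{13}$ carries an effective divisor of slope less than $6+\frac{10}{13}$, and $\rr_{13}$ is of general type (\cite{fjp} Theorems 1.1--1.3).
\item[(D)] The space $\rr_{16}$ is of general type (\cite{farkas} Theorem 6). This recent result is needed only for $g=15$.
\end{enumerate}

We prove Theorem \ref{criterion} in \S2. Proposition \ref{classes} and Theorem \ref{main} are proved in \S3. The cases $7\leq g\leq 11$ remain open.

\section{\bf Pull-backs and boundary coefficients}

The space $\rr_{g,2}$ is the normalization of $\mm_{g,2}/S_2$ in $\cR_{g,2}$. We work on its double cover $\TT$, obtained by ordering $x$ and $y$. This cover is irreducible, being branched where the two points collide. It is finite over $\mm_{g,2}$ and parametrizes limit square roots of $\OO(-x-y)$ on quasi-stable curves, as in \cite{ccc}. We pull back from $\mm_{g,2}$ the classes $\lambda$, $\psi=\psi_x+\psi_y$ and the following boundary classes:
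\begin{itemize}
\item $\delta_0$, of irreducible nodal curves;
\item $\delta_i$ for $1\leq i\leq g$, of curves with an unmarked component of genus $i$;
\item $\epsilon_i$ for $1\leq i\leq g-1$, of curves with $x$ on a component of genus $i$ and $y$ on one of genus $g-i$.
\end{itemize}
Thus $\delta_g$ is the locus where $x$ and $y$ collide. We again write $\rho$ for the class of the divisor of irreducible curves whose node is replaced by an exceptional component. As on $\rr_g$, the class $\delta_0-2\rho$ is the effective divisor of nonseparating nodes at which $\eta$ is locally free.

In codimension one, $\rr_{g,2}\to\mm_{g,2}/S_2$ is ramified only along $\rho$, and $\mm_{g,2}\to\mm_{g,2}/S_2$ only along $\delta_g$. By the Hurwitz formula, the canonical class of $\rr_{g,2}$ pulls back to
\begin{equation}\label{canonical}
K\equiv 13\lambda+\psi-2\delta_0+\rho-2\sum_{i=1}^g\delta_i-2\sum_{i=1}^{g-1}\epsilon_i-\delta_1-\delta_g .
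\end{equation}
In view of (A), we have to prove that $K$ is big.

Call a component of $\delta_1$, $\delta_{g-1}$, $\epsilon_1$ or $\epsilon_{g-1}$ \emph{elliptic}. We normalize the classes of these components so that those lying over a boundary divisor of $\mm_{g,2}$ add up to its pull-back. Let $\TO\subset\TT$ be the complement of the elliptic components, and put
$$\sigma:=\sum_{i=2}^{g-2}\delta_i,\qquad \epsilon:=\sum_{i=2}^{g-2}\epsilon_i .$$
The first lemma lets us work on $\TO$. It uses the pencil of plane cubics of \cite{harris-mumford} to bound a boundary coefficient, as in \cite{farkas-popa} Theorem 1.1(c).

\begin{lemma}\label{elliptic}
Suppose that for some $0\leq c<1$ the class
$$13\lambda+c\psi-2\delta_0+\rho-2\sigma-2\epsilon-3\delta_g$$
is effective on $\TO$. Then $K$ is big.
\end{lemma}

\begin{proof}
Let $E$ be the closure in $\TT$ of an effective representative. Its class is the displayed one minus $\sum b_\Delta\Delta$, where $\Delta$ runs over the elliptic components. We claim that $b_\Delta\geq 3$.

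A general curve in $\Delta$ has a genus one component, containing the node and $k\leq 2$ marked points. Move this component in a general pencil of plane cubics having these $k+1$ points among its base points. The resulting curve in $\mm_{g,2}$ has degree $1$ on $\lambda$, degree $k$ on $\psi$ and degree $12$ on $\delta_0$. It has degree $-1$ on the boundary divisor containing it and misses the other divisors of separating nodes.

Let $\Gamma$ be a component of its preimage through a general point of $\Delta$, of degree $d$ over the pencil. The different components over $\delta_1$, or over $\delta_{g-1}$, are distinguished by whether $\eta$ is trivial on the unmarked side, and this does not change along $\Gamma$. So $\Gamma\cdot\Delta=-d$, and $\Gamma$ misses the other elliptic components. Since $\Gamma\cdot(\delta_0-2\rho)\geq 0$, we have $\Gamma\cdot\rho\leq 6d$. Therefore
$$0\leq\Gamma\cdot E\leq d\,(13+ck-24+6+b_\Delta),$$
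which gives $b_\Delta\geq 5-ck\geq 3$.

By (\ref{canonical}), $K$ is now the sum of $(1-c)\psi$ and an effective divisor. The class $\psi$ is big, being nef with positive top self-intersection.
\end{proof}

Consider the maps
$$u:\TO\dashrightarrow\cJ_g,\quad [C,x,y,\eta]\mapsto (C,\eta(x)),\qquad\mbox{and}\qquad v:\rr_g\dashrightarrow\cJ_g,\quad [C,\eta]\mapsto(C,\eta).$$
We regard them as maps from the corresponding stacks, and consider $v$ only away from elliptic tails.

\begin{lemma}\label{jacobian}
The maps $u$ and $v$ are defined in codimension one, and
$$u^*\delta=\delta_0+\sigma+\epsilon,\qquad u^*\vartheta=\tfrac18\psi+\tfrac14\rho-\tfrac18\epsilon,\qquad v^*\vartheta=\tfrac14\rho .$$
If $J(g,a)$ holds, then so does $R(g,a)$, and the class
$$P:=a\lambda+\tfrac12\psi-2\delta_0+\rho-2\sigma-\tfrac52\epsilon$$
is effective on $\TO$.
\end{lemma}

\begin{proof}
The maps extend over curves of compact type, since the Jacobian is proper there. Over irreducible curves they are given by pushing the line bundle forward from the quasi-stable model. The formula for $u^*\delta$ is the usual one for the forgetful map.

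Let $\mathcal{E}$ be the exceptional divisor in the universal quasi-stable curve over the generic point of $\rho$. Then $\pi_*(\mathcal{E}^2)=-2\rho$. The bundles $\xi=\eta(x)$ and $\xi^{-1}$ have degrees $\pm1$ on the fibres of $\mathcal{E}$. Their derived push-forwards to the stable curve are therefore torsion-free sheaves, dual to each other. So the formula $\vartheta=-\frac12\pi_*(c_1(\xi)^2)$ may be applied on the quasi-stable model.

Let $\mathcal{B}$ be the divisor formed by the components containing $x$ over $\epsilon$. The limit of $\xi$ there has bidegree $(0,0)$. Hence, modulo classes from the base,
$$2c_1(\xi)\equiv x-y+\mathcal{B}-\mathcal{E}.$$
We have $\pi_*(x^2+y^2)=-\psi$, $\pi_*(x\cdot\mathcal{B})=\epsilon$ and $\pi_*(\mathcal{B}^2)=-\epsilon$, while the other mixed products vanish. Thus $4\pi_*(c_1(\xi)^2)=-\psi+\epsilon-2\rho$, as required. For $v$ one has $2c_1(\xi)\equiv-\mathcal{E}$ instead.

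Finally, $u$ maps the component of $\delta_g$ on which $\eta$ is nontrivial dominantly onto the locus of Prym curves. A divisor as in $J(g,a)$ therefore contains neither the image of $v$ nor that of $u$, and both of its pull-backs are effective.
\end{proof}

Joining $x$ and $y$ by an exceptional component defines a morphism $j:\TT\to\rr_{g+1}$ with image $\Delta_0^{\rm ram}$.

\begin{lemma}\label{gluing}
Assume that $R(g+1,a')$ holds with $a'\leq 13$. Then for some $t\geq 0$ the class
$$Q:=a'\lambda+\tfrac{3+t}{2}\,\psi-2\delta_0+\rho-2\sigma-\tfrac{3+t}{2}\,\epsilon-(7+4t)\delta_g$$
is effective on $\TO$. If $a'<13$ and $\mm_{g+1}$ is not of general type, one can take $t<1$.
\end{lemma}

\begin{proof}
Take the closure of an effective divisor as in $R(g+1,a')$, and remove from it the largest possible multiple $t\rho$ of $\Delta_0^{\rm ram}$. This gives an effective divisor
$$D\equiv a'\lambda-2\delta_0+(1-t)\rho-2\sum_{i\geq2}\delta_i-\sum_\Delta b_\Delta\Delta$$
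on $\rr_{g+1}$, where $\Delta$ runs over the components of $\delta_1$. It contains neither $\Delta_0^{\rm ram}$ nor any $\Delta$. In particular $j^*D$ is effective.

Suppose that $\eta$ is nontrivial on the elliptic tail of a general curve in $\Delta$. Move the tail in a pencil of cubics, together with its three points of order two. Over each of the $12$ nodal cubics, two of these points come together in a point of $\Delta_0^{\rm ram}$. We obtain curves $\Gamma$ covering $\Delta$, with
$$\Gamma\cdot\lambda=3,\qquad\Gamma\cdot\delta_0=36,\qquad\Gamma\cdot\rho=12,\qquad\Gamma\cdot\Delta=-3,$$
and missing the other divisors of separating nodes (cf. \cite{farkas-ludwig}). From $\Gamma\cdot D\geq0$ we get
$$b_\Delta\geq 20-a'+4t\geq 7+4t.$$

The standard formulas for the clutching map give, on $\TO$,
$$j^*\lambda=\lambda,\qquad j^*\delta_0=\delta_0+\epsilon-\psi,\qquad j^*\delta_1=\delta_g,\qquad j^*\sum_{i\geq2}\delta_i=\sigma .$$
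The glued node is exceptional, and by parity so is the node of a general curve in $\epsilon_i$. Hence $j^*(\delta_0-2\rho)=\delta_0-2\rho$, that is,
$$j^*\rho=\rho+\tfrac12(\epsilon-\psi).$$
A general point of any component of $\delta_g$ is sent to a curve whose elliptic tail has an exceptional node. Such a curve lies on exactly one $\Delta$, and $\eta$ is nontrivial on the tail along this $\Delta$. It follows that $Q-j^*D$ is the sum of $t\rho$ and an effective divisor supported on $\delta_g$. So $Q$ is effective.

If $t\geq1$, then $a'\lambda-2\delta$ is effective away from elliptic tails. Pushing forward and taking the closure, we get an effective divisor on $\mm_{g+1}$ which does not contain $\Delta_1$ and has class
$$a'\lambda-2\delta_0-b_1\delta_1-2\sum_{i\geq2}\delta_i.$$
The pencil of cubics gives $b_1\geq24-a'>3$. When $a'<13$ this makes $K_{\mm_{g+1}}$ big, so $\mm_{g+1}$ is of general type by \cite{harris-mumford}.
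\end{proof}

\begin{proof}(\emph{of Theorem \ref{criterion}})
For rational $0\leq w\leq1$ the class $(1-w)P+wQ$ is effective on $\TO$. Write it as
$$A\lambda+c\psi-2\delta_0+\rho-2\sigma-m\epsilon-n\delta_g .$$
At $w=1/(2+t)$ the coefficients are
$$A=\frac{a'+(1+t)a}{2+t},\qquad c=1,\qquad m=\frac{4+3t}{2+t}\geq2,\qquad n=\frac{7+4t}{2+t}>3 .$$
Now decrease $w$ slightly. Then $c<1$, and $n>3$ still holds. The inequality $m\geq 2$ also persists: it was strict if $t>0$, and $m=\frac52-w$ if $t=0$.

In case (a) we have $A\leq13$ for every $w$. In case (b) we have $t<1$ and $a\geq a'$. Hence $A\leq(a'+2a)/3<13$ at $w=1/(2+t)$, and $A<13$ for nearby $w$. Since $\lambda$, $\epsilon$ and $\delta_g$ are effective, Lemma \ref{elliptic} applies in both cases.
\end{proof}

\section{\bf Divisors on the universal Jacobian and further remarks}

As $\cJ_g$ is smooth, we may compute divisor classes on any open substack whose complement has codimension at least two. In particular we may assume that $\xi$ is locally free. We use the same letter for a line bundle and its first Chern class, and set $\kappa=\pi_*(\omega^2)=12\lambda-\delta$.

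Our divisors come from perfect complexes of rank zero, with fibrewise cohomology only in degrees $0$ and $1$. If such a complex is acyclic somewhere, its determinant defines an effective divisor of class $-c_1$, supported where the complex is not acyclic. Twisting $\xi$ by a line bundle from the base twists each complex below by a power of that bundle, and so does not change its $c_1$. We therefore normalize $\xi$ by $\pi_*(\xi\cdot\omega)=0$.

\begin{lemma}\label{grr}
Let $L$ be a fibrewise globally generated line bundle of relative degree $2g-2$, with $h^0=r+1$ on each fibre. Put $V=\pi_*L$, $e=c_1(V)$ and $M=\ker(\pi^*V\to L)$. For a line bundle $N$, let $F=\wedge^qM\otimes N$ and $\mu=N+\frac qr(e-L)$. Then
$$\frac{-c_1(R\pi_*F)}{\binom rq}=-\lambda-\frac12\pi_*(\mu^2-\mu\cdot\omega)+\frac{q(r-q)}{r^2(r-1)}\Bigl(\frac{r+1}{2}\,\pi_*(L^2)-(2g-2)e\Bigr).$$
\end{lemma}

\begin{proof}
Grothendieck--Riemann--Roch gives
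$$c_1(R\pi_*F)=\mathrm{rk}(F)\,\lambda+\pi_*\bigl(\mathrm{ch}_2(F)-\tfrac12c_1(F)\cdot\omega\bigr).$$
By the splitting principle, $c_1(F)=\binom rq\mu$ and
$$\mathrm{ch}_2(F)=\binom rq\frac{\mu^2}{2}+\binom{r-2}{q-1}\Bigl(\mathrm{ch}_2(M)-\frac{c_1(M)^2}{2r}\Bigr).$$
Now substitute $c_1(M)=e-L$ and $\pi_*\mathrm{ch}_2(M)=-\frac12\pi_*(L^2)$.
\end{proof}

\begin{proof}(\emph{of Proposition \ref{classes} for $g=12,14$})
Take $L=N=\omega\otimes\xi$, with $r=g-2$ and $q=\frac r2-1$.

On every curve occurring in $\cJ_g$, the bundle $L$ is nonspecial and globally generated for general $\xi$. For irreducible $C$ this fails only if $\xi\otimes\mathfrak m_p\cong\mathfrak m_{p'}$ for two points $p,p'$. For $C=C_1\cup_pC_2$ it holds as soon as no restriction $\xi_{|C_i}$ has the form $\OO_{C_i}(p'-p)$, which is true for general $\xi$ because both genera are at least two. So the locus where it fails has codimension at least two, and we discard it.

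The Koszul differential gives a map $\wedge^{q+1}V\to R\pi_*F$, which is injective into $H^0(C,F)$ on every fibre. Both sides have rank
$$\binom{r+1}{q+1}=\frac{2(r+1)}{r}\binom rq .$$
Its cone has rank zero, and its fibrewise cohomology groups are $K_{q,1}(C,L)$ and $H^1(C,F)=K_{q-1,2}(C,L)$. Since $q-1=\frac g2-3$, statement (B) says that the cone is acyclic at a general Prym curve. We obtain an effective divisor avoiding this point, of class $\binom rq e-c_1(R\pi_*F)$.

Here $e=\lambda-\vartheta$ and $\pi_*(L^2)=\kappa-2\vartheta$. Put $\alpha=\frac12+\frac1r$ and $\beta=\alpha(1-\alpha)$, so that $\mu=\alpha L+(1-\alpha)e$. By Lemma \ref{grr}, the class of the divisor divided by $\binom rq$ is
$$e-\lambda+\frac\beta2\kappa+\alpha^2\vartheta-\frac{2(r+1)(1-\alpha)}{r}\,e+\frac{\beta(r+1)}{r-1}\Bigl(\frac\kappa2-\vartheta-2e\Bigr).$$
For $r=10$ and $r=12$ this equals, respectively,
$$\tfrac{2}{15}\bigl(13\lambda-2\delta+4\vartheta\bigr)\qquad\mbox{and}\qquad\tfrac{35}{264}\bigl(\tfrac{90}{7}\lambda-2\delta+4\vartheta\bigr).$$
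\end{proof}

In odd genus we use the middle difference variety, which is a theta divisor by \cite{fmp}. The dualizing sheaf has a base point at a separating node, so we first twist it.

\begin{proof}(\emph{of Proposition \ref{classes} for $g=13,15$})
For $2\leq i<g/2$, let $B_i$ be the divisor in the universal curve formed by the components of genus $h_i:=g-i$ over $\delta_i$. Put $B=\sum B_i$ and take
$$L=\omega(-B),\qquad N=\omega\otimes\xi,\qquad r=g-1,\qquad q=r/2 .$$
On a fibre $C_1\cup_pC_2$, with $C_1$ the component of larger genus, $L$ restricts to $\omega_{C_1}(2p)$ and $\omega_{C_2}$. Thus $L$ is globally generated with $h^0=g$ on every fibre. The sheaf $V$ is the kernel of the restriction of the Hodge bundle to the differentials on the $B_i$. Hence
$$e=\lambda-\sum h_i\delta_i,\qquad \pi_*(L^2)=\kappa-\sum(4h_i-1)\delta_i .$$

The complex $R\pi_*F$ has rank zero. If $C$ is hyperelliptic with pencil $H$, then $M=(H^{-1})^{\oplus r}$, so $F$ is a sum of copies of $H^q\otimes\xi$. Choose a point $\eta$ of order two such that $H^q\otimes\eta$ is a theta characteristic without sections. Then the complex is acyclic at $(C,\eta)$, and hence at a general Prym curve.

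Since $\mu=\frac12(\omega+B+e)+\xi$, we have
$$-\tfrac12\pi_*(\mu^2-\mu\cdot\omega)=\vartheta+\tfrac18\kappa+\tfrac18\sum_{i\geq 2}\delta_i.$$
By Lemma \ref{grr}, the class of the resulting divisor is $\binom rq\frac{r}{4(r-1)}$ times
$$\Bigl(6+\frac4r\Bigr)\lambda-\delta+\Bigl(4-\frac4r\Bigr)\vartheta-\sum_{i\geq 2}\frac{2h_i-r}{r}\,\delta_i .$$
As $2h_i>r$, we may drop the last sum by adding an effective boundary divisor.

We now add a divisor pulled back from $\mm_g$. For $g=13$ the class $\frac{88}{13}\lambda-\delta$ is effective by (C). For $g=15$ the class $\frac{27}{4}\lambda-\delta$ is effective, because the Hurwitz divisor has slope $6+\frac{12}{16}$ \cite{harris-mumford}. The proposition follows from
$$\tfrac{12}{11}\bigl(\tfrac{19}{3}\lambda-\delta+\tfrac{11}{3}\vartheta\bigr)+\tfrac{10}{11}\bigl(\tfrac{88}{13}\lambda-\delta\bigr)=\tfrac{1868}{143}\lambda-2\delta+4\vartheta,$$
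$$\tfrac{14}{13}\bigl(\tfrac{44}{7}\lambda-\delta+\tfrac{26}{7}\vartheta\bigr)+\tfrac{12}{13}\bigl(\tfrac{27}{4}\lambda-\delta\bigr)=13\lambda-2\delta+4\vartheta .$$
\end{proof}

\begin{proof}(\emph{of Theorem \ref{main}})
By (C) and (D), the canonical classes of $\rr_{13}$ and $\rr_{16}$ are effective, so $R(13,13)$ and $R(16,13)$ hold. Proposition \ref{classes} and Lemma \ref{jacobian} give $R(14,\frac{90}{7})$ and $R(15,13)$. Together with Proposition \ref{classes}, Theorem \ref{criterion}(a) now settles $g=12,14,15$.

For $g=13$ we take $a=\frac{1868}{143}$ and $a'=\frac{90}{7}$. Then $a'<13<a$ and
$$a'+2a=\frac{39022}{1001}<39.$$
Since $\mm_{14}$ is unirational \cite{verra}, Theorem \ref{criterion}(b) applies. The range $g\geq16$ is \cite{bud} Theorem 1.1.
\end{proof}

\begin{remark}
The gluing map identifies $\rr_{g,2}$ birationally with $\Delta_0^{\rm ram}\subset\rr_{g+1}$. So the ramification divisor of $\rr_h\to\mm_h$ is of general type for every $h\geq13$. Likewise, the Prym map $\cR_{g,2}\to\mathcal{A}_g$ is generically injective for $g\geq6$ \cite{marcucci-pirola}, so its image is of general type for every $g\geq12$.
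\end{remark}

\begin{remark}
In genus $11$ the condition $R(12,13)$ holds, by Proposition \ref{classes} and Lemma \ref{jacobian}. However, the construction above with the Hurwitz divisor gives only $J(11,\frac{40}{3})$, which is too weak for Theorem \ref{criterion}. A proof of $J(11,13)$ would show that $\cR_{11,2}$ is also of general type.
\end{remark}

\end{document}
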